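\documentclass[10pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vt}{\vartheta}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Bx}{\mathbf{x}}
\newcommand{\Bc}{\mathbf{c}}
\newcommand{\Bp}{\mathbf{p}}
\newcommand{\Bb}{\mathbf{b}}
\newcommand{\Be}{\mathbf{e}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\rt}{\tilde r}
\numberwithin{equation}{section}

\begin{document}

\title{Asymptotic analysis of the electric field between two nearly touching spheres of arbitrary conductivities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the electric field in the presence of two spheres at distance $\ep$ whose conductivities $k_1,k_2$ are arbitrary elements of $[0,\infty]$. We derive an asymptotic formula for the field, valid in the whole space, whose remainder is bounded independently of $\ep$, $k_1$ and $k_2$. For $k_1=k_2=\infty$ it reduces to a formula of Lim and Yu. The formula gives the optimal size of the field for all conductivities. It is $(\la^2|\ln\la|)^{-1}$ with $\la\asymp\sqrt\ep+k_1^{-1}+k_2^{-1}$ for two good conductors, and $\la^{\sqrt2-2}$ with $\la\asymp\sqrt\ep+k_1+k_2$ for two poor conductors. In all other cases the field is bounded.
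\end{abstract}

\section{Introduction}

When two inclusions of high contrast almost touch, an applied electric field concentrates in the gap between them. For metallic particles this is known as superfocusing. Real particles are neither perfect conductors nor perfect insulators, and a finite contrast must eventually stop the growth of the field. In this paper we determine, for two spheres, how the contrast and the distance compete.

Let $B_1,B_2\subset\RR^3$ be balls of radii $r_1,r_2$ and conductivities $k_1,k_2\in[0,\infty]$, at distance $\ep$ in a medium of conductivity $1$. Given an entire harmonic function $H$, the potential $u$ solves
\begin{equation}\label{u}
\begin{cases}
\Delta u=0&\text{in }\RR^3\setminus(\p B_1\cup\p B_2),\\
u|_+=u|_-,\quad \p_\nu u|_+=k_j\,\p_\nu u|_-&\text{on }\p B_j,\ j=1,2,\\
u(\Bx)-H(\Bx)=O(|\Bx|^{-2})&\text{as }|\Bx|\to\infty.
\end{cases}
\end{equation}
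The signs $\pm$ denote limits from outside and inside. If $k_j=\infty$, the flux condition means that $u$ is constant in $B_j$ and that the net flux through $\p B_j$ vanishes.

For fixed $k_j\in(0,\infty)$ the gradient is bounded independently of $\ep$ \cite{LV}. For two disks in the plane, the joint dependence on $\ep,k_1,k_2$ is well understood: optimal estimates were proved in \cite{AKL,AKLLL} and asymptotic formulas in \cite{LY2d}. In three dimensions, the sharp results known to us concern the extreme values of the conductivities.

For perfect conductors the blow-up rate is $|\ep\ln\ep|^{-1}$ \cite{BLY,LYun}. Kang, Lim and Yun \cite{KLY} found the leading term for equal spheres. Lim and Yu \cite{LY} obtained, for arbitrary radii, an explicit formula whose remainder is bounded in the whole exterior domain. Their theorem is our starting point. Later work treats perfect conductors of general convex shape \cite{LLY,Li}.

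For perfect insulators, Yun \cite{Yun} found the rate $\ep^{(\sqrt2-2)/2}$ on the shortest segment between two spheres. Dong, Li and Yang \cite{DLY} proved that this is the optimal rate in the whole gap. The survey \cite{DYsurvey} points out that a precise asymptotic expansion of $\nabla u$ is still missing for insulators. For one perfect conductor and one perfect insulator, the gradient is bounded \cite{DY}. Finite conductivities with imperfectly bonded interfaces, a different model, are studied in \cite{DYZ}.

There are also formal results. Batchelor and O'Brien \cite{BO} identified $k^2\ep$ as the parameter governing conduction between two good conductors. Continuous distributions of images for high contrast were introduced in \cite{MPM,Pol}, and our density \eqref{rho} with $\mu=0$ is of that type. Matched expansions for two insulating spheres are given in \cite{SVA}.

In this paper we extend the theorem of Lim and Yu from the single point $k_1=k_2=\infty$ to the whole square $[0,\infty]^2$. The main results are as follows.
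\begin{itemize}
\item[(i)] We determine the factors which multiply the singular part of the field, accurately enough that the resulting error in $\nabla u$ is bounded; see Theorem \ref{thm:factor}.
\item[(ii)] We give an asymptotic formula for $\nabla u$, outside and inside the spheres, whose remainder is bounded uniformly in $\ep,k_1,k_2$; see Theorem \ref{thm:main}. The case $k_1=k_2=0$ supplies, for spheres in $\RR^3$, the expansion asked for in \cite{DYsurvey}.
\item[(iii)] We obtain the optimal blow-up rate for all $\ep,k_1,k_2$; see Corollary \ref{cor:rate}.
\end{itemize}

The proof uses the fact that each azimuthal mode of $u$ is determined by a holomorphic function on the axis. On such functions the reflections in the two spheres belong to a single M\"obius flow. As in \cite{LY}, a series of images is compared with an integral. With finite conductivities the series cannot be written down explicitly. We therefore subtract the solution of a hypergeometric equation and control the remainder by a contraction estimate.

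Section 2 states the results. Section 3 reduces the problem to the axis and disposes of the bounded cases. Section 4 studies the singular functions, and Section 5 proves the asymptotic formula. The concentration factors are computed in Section 6. Section 7 contains two examples and Section 8 concludes.

\section{Main Results}

Let $0<\ep\le1$ and $d=r_1+r_2+\ep$. Define $a>0$ by $d_1+d_2=d$, where $d_j=(r_j^2+a^2)^{1/2}$. We place the center of $B_j$ at $\Bc_j=(-1)^jd_j\Be_3$ and put $\Bp_j=(-1)^ja\Be_3$. We write $\Bx=(x',x_3)$ and $\bar\Bx=(x',-x_3)$. Set
\[
\rt=\frac{r_1r_2}{r_1+r_2},\qquad t_j=\frac1a\sinh^{-1}\frac a{r_j},\qquad t_0=t_1+t_2 .
\]
Then $a^2=2\rt\ep+O(\ep^2)$, $t_j=r_j^{-1}+O(\ep)$ and $t_0=\rt^{-1}+O(\ep)$. The conductivities enter through
\[
\tau_j=\frac{k_j-1}{k_j+1},\quad \si_j=\frac1{k_j+1},\quad \tau=\tau_1\tau_2,\quad \kappa=1-\tau,\quad \la=\sqrt\ep+\kappa .
\]
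Note that $\kappa\asymp k_1^{-1}+k_2^{-1}$ if $k_1,k_2\ge1$, and $\kappa\asymp k_1+k_2$ if $k_1,k_2\le1$.

Put $r_*=r_1+r_2+1$. By linearity we assume that $H(\mathbf 0)=0$ and $|H|\le1$ on $\{|\Bx|\le32r_*\}$. \emph{All constants, including those implicit in $O(\cdot)$ and $\asymp$, then depend only on $r_1$ and $r_2$.} A small constant $\la_0\in(0,1/2)$ will be fixed in the proofs. If $\la\le\la_0$, there are two possibilities. We speak of the \emph{conducting regime} if $k_1,k_2>1$, and of the \emph{insulating regime} if $k_1,k_2<1$. In both regimes $1-|\tau_j|\le\kappa$.

In these regimes define $b\ge0$ by $\tau=e^{-bt_0}$, and let
\begin{gather}
\rho_\mu(c)=(c^2-a^2)^{\mu-\frac12}\Big(\frac{c-a}{c+a}\Big)^{\frac b{2a}},\qquad
\mu_0=\Big[\frac1{t_0}\Big(\frac{\si_1}{r_1}+\frac{\si_2}{r_2}\Big)\Big]^{1/2},\quad\mu_1=\sqrt2,\label{rho}\\
f_m(z)=\frac1{N_m}\int_a^\infty\frac{\rho_{\mu_m}(c)\,dc}{(z+c)^{m+1+\mu_m}},\qquad \Re z\ge0.\notag
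\end{gather}
We use $f_0$ in the conducting regime and $f_1$ in the insulating regime. The constant $N_0$ is fixed by $f_0(a)=1/(a+b)$, and $N_1=\int_0^\infty c^{2\sqrt2-1}(1+c)^{-2-\sqrt2}dc$. The \emph{singular functions} are the following harmonic functions in $\{x_3>0\}$:
\[
\mathcal V(\Bx)=\frac1\pi\int_0^\pi f_0(x_3+i|x'|\cos\theta)\,d\theta,\qquad
\mathcal W(\Bx)=\frac{2x'}\pi\int_0^\pi f_1(x_3+i|x'|\cos\theta)\sin^2\theta\,d\theta .
\]

Outside the spheres, $u=H+u_1+u_2$, where $u_j$ is harmonic outside $B_j$ and decays at infinity. We call $w_1=H+u_2$ and $w_2=H+u_1$ the incident potentials on $B_1$ and $B_2$. The \emph{concentration factors} of the two regimes are
\begin{equation}\label{factors}
A=\frac{\p_3w_2(\Bp_2)}{f_0'(a)}\in\RR,\qquad \Bb=\frac{\nabla_{x'}w_2(\Bp_2)}{f_1(a)}\in\RR^2 .
\end{equation}
Let $\psi$ be the digamma function, $\alpha_j=\rt/r_j$ and $\delta_j=\psi(1)-\psi(\alpha_j)>0$. Put
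\begin{gather*}
J_j=\sum_{n\ge0}\Big[\frac1{n+\alpha_j}H\Big(\frac{(-1)^j\rt\,\Be_3}{n+\alpha_j}\Big)-\frac1{n+1}H\Big(-\frac{(-1)^j\rt\,\Be_3}{n+1}\Big)\Big],\\
C_H=4\pi\rt\,\frac{\delta_1J_2-\delta_2J_1}{\delta_1+\delta_2},\qquad
\Lcal=-\ln(2at_0)-\psi\Big(\frac12+\frac b{2a}\Big)+\frac{\delta_1\delta_2}{\delta_1+\delta_2}.
\end{gather*}
Here $C_H$ is the constant of \cite{LY}, and $\Lcal=|\ln\la|+O(1)$. Our first result, proved in Section 6, describes the concentration factors.

\begin{theorem}\label{thm:factor}
\begin{itemize}
\item[\rm(a)] In the conducting regime,
\[
A=-\frac{C_H}{4\pi\Lcal}+O\big(\ep+\kappa|\ln\la|\big).
\]
Moreover $A=A^{[2]}+O(\la^2)$, where $A^{[2]}$ is the number given by three steps of the explicit iteration in Section \ref{sec:iter}.
\item[\rm(b)] In the insulating regime, $\Bb=\Bb_H+O(\la^{2-\sqrt2})$, where $\Bb_H$ depends only on $r_1,r_2$ and, linearly, on $H$. For $H=x_1$ it is a positive multiple of $(1,0)$.
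\end{itemize}
\end{theorem}

The second result is the asymptotic formula. We denote the Kelvin transform in $\p B_j$ by
\[
K_jw(\Bx)=\frac{r_j}{|\Bx-\Bc_j|}\,w\Big(\Bc_j+\frac{r_j^2(\Bx-\Bc_j)}{|\Bx-\Bc_j|^2}\Big).
\]

\begin{theorem}\label{thm:main}
Let $k_1,k_2\in[0,\infty]$ and $0<\ep\le1$. Define $w_j^s$ on $B_j$ by
\[
\big(w_1^s(\Bx),\,w_2^s(\Bx)\big)=
\begin{cases}
\big(-\tau_2e^{bt_2}A\,\mathcal V(\bar\Bx),\ A\,\mathcal V(\Bx)\big)&\text{in the conducting regime},\\
\big(\Bb_H\cdot\mathcal W(\bar\Bx),\ \Bb_H\cdot\mathcal W(\Bx)\big)&\text{in the insulating regime},\\
(0,0)&\text{if }\la>\la_0 .
\end{cases}
\]
Then the solution of \eqref{u} satisfies
\[
\nabla u=
\begin{cases}
\nabla H-\tau_1\nabla K_1w_1^s-\tau_2\nabla K_2w_2^s+\mathbf r&\text{in }\RR^3\setminus\overline{B_1\cup B_2},\\
(1-\tau_j)\nabla w_j^s+\mathbf r&\text{in }B_j,
\end{cases}
\]
where $\|\mathbf r\|_{L^\infty(\RR^3)}\le C$ with $C$ independent of $\ep,k_1,k_2$. The same holds if $A$ is changed by $O(\la^2)$. In particular, $A$ may be replaced by $A^{[2]}$, and by $-C_H/(4\pi\Lcal)$ when $k_1=k_2=\infty$.
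\end{theorem}

\begin{cor}\label{cor:rate}
For all $k_1,k_2\in[0,\infty]$ and $0<\ep\le1$,
\[
\|\nabla(u-H)\|_{L^\infty(\RR^3)}\le C\mathcal R,\qquad
\mathcal R=\begin{cases}
\big(\la^2\ln(2+1/\la)\big)^{-1}&\text{if }k_1,k_2>1,\\
\la^{\sqrt2-2}&\text{if }k_1,k_2<1,\\
1&\text{otherwise.}
\end{cases}
\]
This is optimal for all parameter values: $\|\nabla u\|_{L^\infty(\RR^3)}\asymp\mathcal R$ when $H=x_1+x_3$. More precisely, $1+\|\nabla(u-H)\|_{L^\infty(\RR^3)}$ is comparable to $1+|A|\la^{-2}$ in the conducting regime and to $1+|\Bb_H|\la^{\sqrt2-2}$ in the insulating regime.
\end{cor}

Theorem \ref{thm:main} and Corollary \ref{cor:rate} are proved in Section \ref{sec:proofmain}.

\section{Reduction to the axis}

\subsection{Axial profiles}

Let $P_j$ multiply the solid harmonics of degree $n\ge1$ about $\Bc_j$ by $n/(n+\si_j)$ and annihilate the constants. Thus $P_jw=w-w(\Bc_j)-\si_jS_jw$, where $S_j$ has the multiplier $1/(n+\si_j)$ for $n\ge1$, annihilates the constants, and satisfies
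\begin{equation}\label{S}
\nabla S_jw(\Bx)=\int_0^1t^{\si_j}(\nabla w)\big(\Bc_j+t(\Bx-\Bc_j)\big)\,dt .
\end{equation}
The function $w_j$ is harmonic near $\overline{B_j}$. Separation of variables shows that the conditions on $\p B_j$ are equivalent to
\begin{equation}\label{rep}
u_j=-\tau_jK_jP_jw_j\ \text{ outside }B_j,\qquad u=w_j-\tau_jP_jw_j\ \text{ in }B_j .
\end{equation}

These relations preserve the azimuthal Fourier modes, and by conjugation it suffices to consider modes $m\ge0$. The mode $m$ of $w_j$ has the form $(x_1+ix_2)^m\Phi(|x'|,x_3)$ and is determined by its \emph{profile} $V_j(z)=\Phi(0,(-1)^jz)$. The profile extends holomorphically to the disk $\Delta_j=\{|z-d_j|\le r_j\}$ and to $\{\Re z\ge0\}$. Let $h_j$ be the corresponding profile of $H$, so that $h_1(z)=h_2(-z)$.

With $e_\theta=(\cos\theta,\sin\theta)$, Whittaker's formula recovers the modes $0$ and $1$ from a profile $V$ as
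\[
\frac1{2\pi}\int_0^{2\pi}V(x_3+ix'\cdot e_\theta)\,d\theta,\qquad
\frac1{\pi i}\int_0^{2\pi}\Big({\textstyle\int}V\Big)(x_3+ix'\cdot e_\theta)\,e^{i\theta}d\theta ,
\]
where $\int V$ is a primitive. (For $j=1$, replace $x_3$ by $-x_3$.) In particular, $\mathcal V$ has the profile $f_0$ and $\mathcal W_1+i\mathcal W_2$ has the profile $f_1$. For $\Bx\in B_j$, the gradient of the mode at $\Bx$ is therefore at most
\begin{equation}\label{whit}
C\sup|V'|\quad(m=0),\qquad C\sup|V|\quad(m=1),
\end{equation}
where the supremum is over $z\in\Delta_j$ with $\Re z=|x_3|$.

For $t\ge0$ put
\[
D_t=\cosh at+\frac za\sinh at,\qquad z_t=\frac{z\cosh at+a\sinh at}{D_t},\qquad U_tg(z)=D_t^{-2m-1}g(z_t).
\]
This is a semigroup. It satisfies $\p_tU_t=-U_tX$ with $X=(z^2-a^2)\p_z+(2m+1)z$. We have $D_{t_j}=(z+d_j)/r_j$ and $z_{t_j}=d_j-r_j^2/(z+d_j)$, so $K_j$ acts on profiles as $U_{t_j}$. Hence \eqref{rep} becomes
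\begin{equation}\label{sys}
V_2=h_2-\tau_1U_{t_1}(V_1-Y_1),\qquad V_1=h_1-\tau_2U_{t_2}(V_2-Y_2).
\end{equation}
Here $Y_j=V_j-P_jV_j$, that is,
\begin{equation}\label{Y}
Y_j=\si_j\int_0^1t^{m+\si_j-1}V_j\big(d_j+t(z-d_j)\big)dt,\qquad (d_j-z)Y_j'=(m+\si_j)Y_j-\si_jV_j ,
\end{equation}
with $Y_j=V_j(d_j)$ if $m=\si_j=0$. Eliminating $V_1$ from \eqref{sys} gives
\begin{equation}\label{F}
V_2-\tau U_{t_0}V_2=F:=h_2-\tau_1U_{t_1}h_1+\tau_1U_{t_1}Y_1-\tau U_{t_0}Y_2 .
\end{equation}

\subsection{Multipole coefficients}

Write $V_j=\sum_{n\ge m}v^j_n\zeta_j^{n-m}$ and $h_j=\sum_{n\ge m} h^j_n\zeta_j^{n-m}$, where $\zeta_j=(d_j-z)/r_j$. Put $p_j=r_j/d$. Since $U_{t_1}\zeta_1^{n-m}=(r_1/(z+d_1))^{n+m+1}$, the first equation in \eqref{sys} reads
\begin{equation}\label{coef}
v^2_l=h^2_l-\tau_1\sum_{n\ge\max(m,1)}T_{ln}\frac n{n+\si_1}v^1_n,\qquad T_{ln}=\binom{n+l}{l-m}p_1^{n+m+1}p_2^{l-m}.
\end{equation}
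The second equation is obtained by exchanging the indices $1$ and $2$.

Let $Y_{nm}=\big(\frac{(n-m)!}{(n+m)!}\big)^{1/2}P_n^m(\cos\theta)e^{im\varphi}$, where $P_n^m$ is the associated Legendre function and the polar axis points from $\Bc_j$ to the other sphere. Then $|Y_{nm}|\le1$, and the coefficient of $(|\Bx-\Bc_j|/r_j)^nY_{nm}$ in $w_j$ is
\begin{equation}\label{wnm}
w^j_{nm}=(2r_j)^mm!\Big(\frac{(n-m)!}{(n+m)!}\Big)^{1/2}v^j_n .
\end{equation}
By Bernstein's inequality, this solid harmonic has gradient at most $Cn$ in $B_j$.

\begin{lemma}\label{lem:apriori}
We have $|v^j_n|\le C(8r_*)^{-m}$. Consequently, for $m=0,1$ and $\eta>0$, the functions $V_j$ and $V_j'$ are bounded by a constant $C_\eta$ on $\{\Re z\ge0,\ \eta\le|z|\le3r_*\}$.
\end{lemma}

\begin{proof}
Expanding $H$ in solid harmonics about the origin gives $|h_j|\le C(8r_*)^{-m}$ for $|z|\le4r_*$. By Cauchy's inequality, $|h^j_l|\le\Lambda p_j^{l-m}/d$ with $\Lambda=C(8r_*)^{-m}$. Since $p_2\le1-p_1$,
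\[
\sum_{n\ge-m}T_{ln}=\frac{p_1p_2^{l-m}}{(1-p_1)^{l-m+1}}\le\frac{r_1}{r_2+\ep}.
\]
The term $n=-m$ equals $p_1p_2^{l-m}$ and does not occur in \eqref{coef}. Hence the right-hand side of the system maps the set $\{|v^j_n|\le\Lambda/r_j\}$ into itself. It is also a contraction in the norm $\sup_{j,n}r_j|v_n^j|$. This proves the first claim. The second follows from
\[
V_2=h_2-\tau_1\sum_n\frac n{n+\si_1}v_n^1\Big(\frac{r_1}{z+d_1}\Big)^{n+m+1}
\]
and $|z+d_1|^2\ge r_1^2+|z|^2$.
\end{proof}

\begin{lemma}\label{lem:high}
The sum of the modes $|m|\ge2$ of $w_j$ has gradient at most $C$ in $B_j$.
\end{lemma}

\begin{proof}
By \eqref{wnm} and Lemma \ref{lem:apriori}, $|w^j_{nm}|\le C4^{-m}\binom{n+m}{2m}^{-1/2}$. For $m\ge3$ this is at most $C4^{-m}(2m/n)^3$, so $\sum_{m\ge3}\sum_nn|w^j_{nm}|\le C$.

For $m=2$ we have $|w^j_{n2}|\le Cn^{-2}$. The derivatives of the Legendre polynomials satisfy
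\[
|P_n^{(i)}(\cos\theta)|\le C_in^{2i}(1+n\sin\theta)^{-i-1/2};
\]
see \cite[Theorem 7.32.2]{Sz}. Using $i=2,3$, we find that the solid harmonic with $m=2$ has gradient at most $Cn^2\sin\theta\,(1+n\sin\theta)^{-3/2}$ in $B_j$. It remains to note that $\sum_{n\ge1}s(1+ns)^{-3/2}\le2$ for all $s\ge0$.
\end{proof}

\begin{lemma}\label{lem:nonres}
If $\la>\la_0$, the modes $m=0,1$ of $w_j$ have gradient at most $C$ in $B_j$.
\end{lemma}

\begin{proof}
Put $x^j=(r_j^{1/2}w^j_{nm})_{n\ge1}$ and $\Lambda_j=\operatorname{diag}(n/(n+\si_j))$. Then \eqref{coef} becomes
\[
x^2=g^2-\tau_1M\Lambda_1x^1,\qquad x^1=g^1-\tau_2M^T\Lambda_2x^2,
\]
where the data $g^j$ decay geometrically, uniformly in $\ep$, and
\[
M_{ln}=\frac{(n+l)!\,p_1^{n+1/2}p_2^{l+1/2}}{\sqrt{(n+m)!(n-m)!(l+m)!(l-m)!}}\le(p_1+p_2)M^0_{ln},\qquad M^0_{ln}=\binom{n+l}n\alpha_2^{n+\frac12}\alpha_1^{l+\frac12}.
\]
The sums of $M^0_{ln}$ over $l\ge0$ and over $n\ge0$ are $(r_2/r_1)^{1/2}$ and $(r_1/r_2)^{1/2}$. Schur's test gives $\|M\|\le p_1+p_2$ on $\ell^2$. With $\Gamma=\Lambda_2^{1/2}M\Lambda_1^{1/2}$ and $y=\Lambda_2^{1/2}x^2$, we have
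\[
(1-\tau\Gamma\Gamma^T)y=\Lambda_2^{1/2}(g^2-\tau_1M\Lambda_1g^1).
\]
Since $\la>\la_0$, we have $1-\tau\Gamma\Gamma^T\ge1-\max(\tau,0)(p_1+p_2)^2\ge1/C$.

We now introduce the weights $W_j=\operatorname{diag}(n_0+n/r_j)^3$ with $n_0\ge1$. Up to normalization, each row and each column of $M^0$ is a negative binomial law. Under it, the $i$-th absolute moment of $l/r_2-n/r_1$ is $O(n^{i/2})$ if $n$ is fixed, and $O(l^{i/2})$ if $l$ is fixed. Consider the matrix with entries $M^0_{ln}|W_2(l)/W_1(n)-1|$. Its sums over $l$ are $O(n_0^{-1/2})$. Its sums over $n$ are $O(1)$, because the event $n/r_1<l/(2r_2)$ has probability $O(l^{-3})$. Schur's test gives $\|W_2MW_1^{-1}-M\|\le Cn_0^{-1/4}$, and the same holds for $M^T$.

For a fixed large $n_0$, the operator $W_2(1-\tau\Gamma\Gamma^T)W_2^{-1}$ thus has a uniformly bounded inverse. As $W_2y\in\ell^2$, we obtain $\|W_2y\|\le C$. Hence $\sum_nn|w^2_{nm}|\le C$, and $w_1$ is treated in the same way.
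\end{proof}

\section{The singular functions}

From now on $\la\le\la_0$ and $m\in\{0,1\}$. We write
\[
\vt=|z|+\la,\qquad L=\ln(2+|z|/\la),\qquad \Omega=\{\Re z\ge0,\ |z|\le\eta\},
\]
and $\|\cdot\|$ denotes the supremum over $\Omega$. The small number $\eta$ will be fixed in Section 5. Then $\la_0$ is taken so small that $a,\la\le\eta/8$. Note that $a+b\asymp\la$ and $\kappa L/\vt\le C$.

\begin{lemma}\label{lem:f}
The function $\Psi_m=(X+b)f_m$ satisfies $\Psi_m'=(\mu_m^2-m^2)f_m$, and $\Psi_0(a)=1$. For $\Re z\ge0$, $|z|\le3r_*$ and $i\le2$,
\begin{equation}\label{symb}
|f_0^{(i)}(z)|\le CL\vt^{-1-i},\qquad |f_1^{(i)}(z)|\le C\vt^{\sqrt2-2-i}.
\end{equation}
For real $z$, the reverse inequalities hold with other constants. On compact subsets of $\{\Re z>0\}$ we have $f_1(z)=z^{\sqrt2-2}+O(\la)$.
\end{lemma}

\begin{proof}
Let $\mu=\mu_m$, $\rho=\rho_\mu$ and $\nu=m+1+\mu$. The first claim is the equation $\mathcal Hf_m=0$, where
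\[
\mathcal H=(z^2-a^2)\p_z^2+((2m+3)z+b)\p_z+\nu(m+1-\mu).
\]
Since $((c^2-a^2)\rho)'=((2\mu+1)c+b)\rho$, a direct computation gives
\[
\rho(c)\,\mathcal H(z+c)^{-\nu}=-\nu\,\p_c\big[(c^2-a^2)\rho(c)(z+c)^{-\nu-1}\big].
\]
The bracket vanishes at $c=a$ and at $c=\infty$, so $\mathcal Hf_m=0$. Also $\Psi_0(a)=(a+b)f_0(a)=1$.

Since $|z+c|\ge(|z|+c)/\sqrt2$, it suffices to estimate $\int_a^\infty\rho(c)(|z|+c)^{-\nu-i}dc$. Put $c_0=2(a+b)$. For $c\ge c_0$ we have $\rho\asymp c^{2\mu-1}$. If $m=1$, this range contributes $\asymp\vt^{\sqrt2-2-i}$. If $m=0$, then $\mu\le C\sqrt\la$, so $\la^\mu\asymp1$ and the contribution is $\asymp L\vt^{-1-i}$. For $c\le c_0$ we use
\[
\rho(c)\le(c^2-a^2)^{\mu-1/2}e^{-b/c},\qquad |z|+c\ge(|z|+c_0)\,c/c_0 .
\]
This range contributes $O(\la^{2\mu}\vt^{-\nu-i})$, which is no larger. Taking $z=a$ shows that $N_0\asymp1$, and the two-sided bounds follow. The last claim follows from $|\rho(c)-c^{2\mu-1}|\le C\la c^{2\mu-2}$ for $c\ge c_0$.
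\end{proof}

Integrating $\p_t(e^{-bt}U_tf_m)$ gives
\begin{equation}\label{duh}
f_m-e^{-bt}U_tf_m=\int_0^te^{-bt'}U_{t'}\Psi_m\,dt'.
\end{equation}

We next collect some elementary properties of the flow. Let $\Re z\ge0$ and $\varrho=(|z|^2+a^2)^{1/2}$. Then $\Re z_t\ge0$ and $|z_t|\le\max(|z|,a)$, so $\Omega$ is invariant. Moreover $\p_zz_t=D_t^{-2}$ and $z_t-a=e^{-at}(z-a)/D_t$. We also have
\begin{equation}\label{flow}
|D_t|\ge\cosh at,\qquad |D_t|^2\ge1+\varrho^2\frac{\sinh^2at}{a^2}\ge1+\varrho^2t^2,\qquad |z_t-a|\le\frac{\varrho}{|D_t|}.
\end{equation}
For $t\le t_0$ and $z\in\Omega$ we have $D_t=1+O(\vt)$ and $z_t=z+O(\vt^2)$. In particular $\vt(z_t)\asymp\vt(z)$.

\begin{lemma}\label{lem:sum}
Let $E$ be holomorphic near $\Omega$ and let $G=E-\tau U_{t_0}E$.
\begin{itemize}
\item[\rm(a)] If $m=1$, then $\|E\|\le C\|G/\vt\|$.
\item[\rm(b)] If $m=1$ and $E(a)=0$, then $\|E\|\le\big(\frac\pi{4t_0}+2\eta\big)\|G'\|$.
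\item[\rm(c)] If $m=0$ and $E(a)=E'(a)=0$, then $\|E'\|\le C\|G''\|$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{flow}, $E=\sum_{n\ge0}\tau^nU_{nt_0}G$. We will use
\[
\sum_{n\ge0}\frac{\varrho}{(1+\varrho^2n^2t_0^2)^2}\le\varrho+\frac1{t_0}\int_0^\infty\frac{dy}{(1+y^2)^2}\le2\eta+\frac\pi{4t_0}.
\]
In (b) we have $G(a)=0$, so $|U_tG|\le\|G'\|\varrho|D_t|^{-4}$. The claim follows from this inequality.

In (a) we have $\vt(z_t)\le\varrho/|D_t|+C\la$. The first term is summed as before. The second contributes at most $C\la\sum_n\tau^ne^{-nat_0}\le C$.

In (c), $G$ and $G'$ vanish at $a$. Since
\[
(U_tG)'=D_t^{-3}G'(z_t)-D_t^{-2}\frac{\sinh at}aG(z_t),
\]
\eqref{flow} gives $|(U_tG)'|\le2\|G''\|\varrho(1+\varrho^2t^2)^{-3/2}$. The sum over $t=nt_0$ is at most $C\|G''\|$.
\end{proof}

\section{Asymptotics of $\nabla u$}

There are two modes and two regimes, and hence four cases. In the next three proofs, $C$ and the $O$-constants are independent of $\eta$, while $C_\eta$ may depend on $\eta$. By Lemma \ref{lem:apriori} and \eqref{Y}, the numbers $V_j(\eta)$, $V_j'(\eta)$ and $Y_j(\eta)$ are bounded by $C_\eta$. All norms below are finite because $\ep>0$.

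\subsection{The two regular cases}

\begin{prop}\label{prop:reg}
If $m=1$ in the conducting regime, then $\|V_j\|\le C$. If $m=0$ in the insulating regime, then $\|V_j'\|\le C$.
\end{prop}

\begin{proof}
In the first case put $(\tilde V_j,\tilde h_j,\omega_j)=(V_j,h_j,\si_j)$. In the second put $(\tilde V_j,\tilde h_j,\omega_j)=(V_j',h_j',\si_j-1)$. In both cases $\tilde V_j$ satisfies \eqref{sys} with the operators $U_t$ of mode $1$, the data $\tilde h_j$, and
\[
\tilde Y_j=\omega_j\int_0^1t^{\si_j}\tilde V_j\big(d_j+t(z-d_j)\big)dt .
\]
In the second case this is checked on the monomials $\zeta_j^n$. Indeed, differentiation turns the multiplier $\frac n{n+\si_j}$ into $\frac{n+1}{n+\si_j}=1-\frac{\omega_j}{n+\si_j}$.

We have $|\omega_j|\le\la$, and the part of the path of integration inside $\Omega$ has length at most $2\eta$. Thus $\|\tilde Y_j\|\le\la(C_\eta+C\eta\|\tilde V_j\|)$. By \eqref{sys}, $\|\tilde V_1\|\le C_\eta+C\|\tilde V_2\|$.

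Since $h_1(z)=h_2(-z)$, in both cases $\tilde h_2(0)-\tau_1\tilde h_1(0)=O(\la)$. Hence $\tilde h_2-\tau_1U_{t_1}\tilde h_1=O(\vt)$. Now \eqref{F} and Lemma \ref{lem:sum}(a) give $\|\tilde V_2\|\le C_\eta+C\eta\|\tilde V_2\|$. We take $\eta$ small.
\end{proof}

\subsection{The two singular cases}

\begin{prop}\label{prop:cond}
If $m=0$ in the conducting regime, then $|A|\le C/|\ln\la|$ and
\[
\|V_2'-Af_0'\|+\|V_1'+\tau_2e^{bt_2}Af_0'\|\le C.
\]
\end{prop}

\begin{proof}
By \eqref{factors} we can write $V_2=Af_0+A_0+E$, where $A_0$ is a constant and $E(a)=E'(a)=0$. Put
\[
\Ncal=C_\eta+|A|+|A_0|+\eta\|E'\|,
\]
where $C_\eta\ge1$. We use repeatedly that $\si_j\le\kappa\le\min(\eta,\vt)$ and $\kappa L/\vt\le C$.

By \eqref{symb}, $\kappa|V_2|+\kappa\vt|V_2'|\le C\Ncal$ on $\Omega$. Integrating the differential equation in \eqref{Y} from $z=\eta$ gives $|Y_2|+|Y_2'|\le C\Ncal$. By \eqref{sys}, the same two bounds then hold for $V_1$ and $Y_1$.

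For $t\le t_0$ we have $\kappa f_0'(z_t)=\kappa f_0'(z)+O(1)$, and $\kappa\vt f_0'=O(1)$. Differentiating \eqref{sys} therefore gives
\[
\si_jV_j'=(-1)^j\si_jAf_0'+O(\Ncal),\qquad j=1,2.
\]
Differentiating \eqref{Y}, and using $(d_j-z)^{-1}=r_j^{-1}+O(\vt)$, we obtain
\[
Y_j''=-(-1)^j\frac{\si_j}{r_j}Af_0'+O(\Ncal).
\]
For $t\le t_0$ we have $(U_tg)''=D_t^{-5}g''(z_t)+O(|g(z_t)|+|g'(z_t)|)$. Hence
\[
F''=\Big(\frac{\si_1}{r_1}+\frac{\si_2}{r_2}\Big)Af_0'+O(\Ncal)=t_0\mu_0^2Af_0'+O(\Ncal).
\]
On the other hand, $\Psi_0$ and $\Psi_0'=\mu_0^2f_0$ are bounded. So \eqref{duh} gives
\[
(f_0-\tau U_{t_0}f_0)''=t_0\mu_0^2f_0'+O(1).
\]
The unbounded terms therefore cancel in
\begin{equation}\label{G}
G:=E-\tau U_{t_0}E=F-A(f_0-\tau U_{t_0}f_0)-A_0(1-\tau U_{t_0}1),
\end{equation}
and $\|G''\|\le C\Ncal$. By Lemma \ref{lem:sum}(c), $\|E'\|\le C\Ncal$.

It remains to bound $\Ncal$. Evaluating $V_2'$ at $z=\eta$ gives
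\[
|A|L(\eta)\eta^{-2}\le C_\eta+C\|E'\|.
\]
Evaluating $V_2$ at $z=\eta$ then gives $|A_0|\le C_\eta+C\eta\|E'\|$. So $\|E'\|\le C_\eta+C\eta\|E'\|$. For small $\eta$ we conclude that $\|E'\|$, $\Ncal$ and $|A\ln\la|$ are bounded. Finally, \eqref{duh} gives $(U_{t_2}f_0)'=e^{bt_2}f_0'+O(1)$, and the claim for $V_1$ follows from \eqref{sys}.
\end{proof}

\begin{prop}\label{prop:ins}
Let $m=1$ in the insulating regime, and put $B=V_2(a)/f_1(a)$. Then $|B|\le C$ and $\|V_j-Bf_1\|\le C$ for $j=1,2$.
\end{prop}

\begin{proof}
Let $\mu=\sqrt2$. Write $V_2=Bf_1+E$, so that $E(a)=0$, and put
\[
\Ncal=C_\eta+|B|\eta^{\mu-1}+\eta\|E\|.
\]
Here $\si_j=1+O(\la)$ and $\tau_j=-1+O(\la)$.

By \eqref{symb}, both $\vt|V_2|$ and the integral of $|V_2|$ over any segment in $\Omega$ are $O(\Ncal)$. So $Y_2=O(\Ncal)$ by \eqref{Y}. For $t\le t_0$, both $f_1(z_t)$ and $U_tf_1$ equal $f_1+O(\vt^{\mu-1})$. Since $|D_t|\ge1$, \eqref{sys} now gives
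\begin{equation}\label{V1}
|V_1-Bf_1|\le\|E\|+C\Ncal .
\end{equation}
It follows that $Y_1=O(\Ncal)$ as well, and that $Y_j'=-V_j/r_j+O(\Ncal)$ for $j=1,2$. Hence
\[
F'=-Y_1'(z_{t_1})-Y_2'(z_{t_0})+O(\Ncal)=\frac{V_1(z_{t_1})}{r_1}+\frac{V_2(z_{t_0})}{r_2}+O(\Ncal),
\]
and therefore $|F'-t_0Bf_1|\le t_0\|E\|+C\Ncal$.

Since $\Psi_1'=f_1$ and $\Psi_1=O(\vt^{\mu-1})$, \eqref{duh} gives $(f_1-\tau U_{t_0}f_1)'=t_0f_1+O(\vt^{\mu-1})$. Thus $G=E-\tau U_{t_0}E$ satisfies $\|G'\|\le t_0\|E\|+C\Ncal$. By Lemma \ref{lem:sum}(b),
\[
\|E\|\le\Big(\frac\pi4+C\eta\Big)\|E\|+C\Ncal .
\]
Evaluating $V_2$ at $z=\eta$ gives $|B|\eta^{\mu-2}\le C_\eta+C\|E\|$. Hence $\Ncal\le C_\eta+C\eta\|E\|$. Since $\pi/4<1$, for small $\eta$ both $\|E\|$ and $B$ are bounded. The claim for $V_1$ follows from \eqref{V1}.
\end{proof}

We now fix $\eta$ so that the three proofs above apply. By Lemma \ref{lem:apriori} and \eqref{symb}, the estimates in the three propositions hold on $\Omega\cup\Delta_j$.

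\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:rate}}\label{sec:proofmain}

The proofs in this subsection use Theorem \ref{thm:factor}, whose proof does not depend on them.

\begin{proof}[Proof of Theorem \ref{thm:main}]
First take $\Bb$ in place of $\Bb_H$, and note that $\Bb\cdot x'=2\Re(B(x_1+ix_2))$. We claim that
\[
|\nabla(w_j-w_j^s)|\le C\quad\text{in }B_j .
\]
For $\la>\la_0$ this follows from Lemmas \ref{lem:high} and \ref{lem:nonres}. For $\la\le\la_0$ it follows from Lemma \ref{lem:high}, Propositions \ref{prop:reg}--\ref{prop:ins} and \eqref{whit}.

Next we show that $\si_j\nabla S_jw_j$ is bounded in $B_j$. The point $\Bc_j+t(\Bx-\Bc_j)$ has distance at least $(1-t)r_j$ from the plane $\{x_3=0\}$. Moreover $|f_m^{(i)}(z)|\le|f_m^{(i)}(\Re z)|$, and the right-hand side decreases with $\Re z$. So \eqref{S} and \eqref{whit} bound $\si_j|\nabla S_jw_j|$ by
\[
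C+C\kappa\int_0^{r_j}|f_0'(z)|\,dz\le C+\frac{C\kappa}\la\qquad\text{or}\qquad C+C\int_0^{r_j}f_1(z)\,dz,
\]
according to the regime. Both are bounded, and so is $w_j^s(\Bc_j)$. Hence $P_jw_j-w_j^s$ is bounded in $C^1(\overline{B_j})$. Its Kelvin transform then has bounded gradient outside $B_j$, and the formula follows from \eqref{rep}.

Finally, by \eqref{symb} and \eqref{whit}, changing $A$ by $O(\la^2)$ or $\Bb$ by $O(\la^{2-\sqrt2})$ changes $w_j^s$ by a function bounded in $C^1(\overline{B_j})$. Theorem \ref{thm:factor} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
The upper bounds follow from Theorem \ref{thm:main}, \eqref{symb} and the bounds $|A|\le C/|\ln\la|$ and $|\Bb_H|\le C$. Near the origin we have $u=w_1+w_2-H$. So Propositions \ref{prop:cond} and \ref{prop:ins} give, in the respective regimes,
\begin{equation}\label{origin}
\p_3u(\mathbf 0)=(1+\tau_2e^{bt_2})Af_0'(0)+O(1),\qquad \nabla_{x'}u(\mathbf 0)=2f_1(0)\Bb_H+O(1).
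\end{equation}
Here $|f_0'(0)|\asymp\la^{-2}$ and $f_1(0)\asymp\la^{\sqrt2-2}$, which proves the two-sided comparisons.

For $H=x_1+x_3$ we have $J_1<0<J_2$, so $C_H>0$. Also $\Bb_H\neq0$, because $x_3$ has no mode $1$. By Theorem \ref{thm:factor}, the lower bound $\|\nabla u\|_{L^\infty}\ge\mathcal R/C$ holds for sufficiently small $\la$. For the remaining values of $\la$ we have $\mathcal R\asymp1$, while $\nabla u\to\nabla H$ at infinity.
\end{proof}

\section{The concentration factors}

\subsection{The leading term in the conducting regime}

Let $m=0$, $s=at_0$, $\beta=bt_0$ and $\mathfrak e=\kappa\ln^2\la+\la^2|\ln\la|$. We have $V_j(d_j)=u(\Bc_j)=O(1)$ and $Y_j=u(\Bc_j)+\si_jS_jV_j$. By Proposition \ref{prop:cond}, $\int_0^{d_j}|V_j|\,dz\le C|\ln\la|$. Therefore
\begin{equation}\label{Yc}
Y_j=u(\Bc_j)+O(\kappa|\ln\la|)\quad\text{on }[0,d_j].
\end{equation}
Define
\[
\Sigma_\alpha[g]=\sum_{n\ge0}\tau^n\frac{a\,g\big(a\coth((n+\alpha)s)\big)}{\sinh((n+\alpha)s)}.
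\]
For $\alpha\asymp1$, we claim that
\begin{equation}\label{EM}
\Sigma_\alpha[1]=\rt\big(\Lcal_0+\psi(1)-\psi(\alpha)\big)+O(\mathfrak e),\qquad
\Sigma_\alpha[h_j]=\sum_{n\ge0}\frac{\rt}{n+\alpha}h_j\Big(\frac{\rt}{n+\alpha}\Big)+O(\mathfrak e),
\end{equation}
where $\Lcal_0=-\ln(2s)-\psi(\frac12+\frac\beta{2s})$. For $\tau=1$ these formulas appear in \cite{LY}, where the first is credited to Lekner.

To prove the first formula, let $g(x)=se^{-\beta x}/\sinh(sx)-1/x$. Then $g(0)=-\beta$, $g'(0)=O(\la^2)$ and $|g''|\le C\la^3(1+\la x)^{-3}$. The Euler--Maclaurin formula gives, as $N\to\infty$,
\[
\sum_{n<N}g(n+\alpha)=\int_0^Ng\,dx+O(\beta+\la^2)+o(1).
\]
By Gauss's integral for $\psi$, we have $\int_0^Ng\,dx=\Lcal_0+\psi(1)-\ln N+o(1)$. We add $\sum_{n<N}(n+\alpha)^{-1}=\ln N-\psi(\alpha)+o(1)$ and multiply by $e^{\alpha\beta}/t_0=\rt+O(\kappa+\ep)$. This gives the first formula.

In the second sum the terms are $O((n+1)^{-2})$, because $h_j(0)=0$. Replacing $\tau$ by $1$ thus costs $O(\mathfrak e)$. For the linear part of $h_j$ the remaining error is $O(\ep)$, since $\cosh y/\sinh^2y-y^{-2}$ has bounded variation and integral zero on $(0,\infty)$. For the rest of $h_j$, the error in the term with $x=n+\alpha$ is $O(\min(s^2/x,x^{-3}))$. These errors sum to $O(\ep|\ln\ep|)=O(\mathfrak e)$. This proves \eqref{EM}.

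We now evaluate $V_2=\sum_n\tau^nU_{nt_0}F$ at $z=d_2=a\coth at_2$. We use the identity
\[
r_2U_tg(d_2)=\frac{a\,g(a\coth a(t+t_2))}{\sinh a(t+t_2)}
\]
together with \eqref{Yc}, and obtain
\begin{equation}\label{two}
u(\Bc_2)\Sigma_{t_2/t_0}[1]-\tau_1u(\Bc_1)\Sigma_1[1]=\Sigma_{t_2/t_0}[h_2]-\tau_1\Sigma_1[h_1]+O(\mathfrak e).
\end{equation}
The same equation holds with the indices of the two spheres exchanged. Put $[u]=u(\Bc_2)-u(\Bc_1)$. Since $t_j/t_0=\alpha_j+O(\ep)$, \eqref{EM} turns the two equations into
\[
\Lcal_0[u]+\delta_2u(\Bc_2)=J_2+O(\mathfrak e),\qquad -\Lcal_0[u]+\delta_1u(\Bc_1)=J_1+O(\mathfrak e).
\]
Hence
\[
[u]=\frac{C_H}{4\pi\rt\Lcal}+O(\ep+\kappa|\ln\la|).
\]

Finally we evaluate \eqref{G} at $z=0$. We have $G(0)=O(a^2)$, because $G(a)=G'(a)=0$ and $\|G''\|\le C$. For $z=0$ and $t\le t_0$ we have $z_t=O(\ep)$, $D_t=1+O(\ep)$ and $\Psi_0(z_t)=1+O(\kappa)$. By \eqref{Yc}, $F(0)=-[u]+O(\ep+\kappa|\ln\la|)$. Using \eqref{duh}, we conclude that
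\[
t_0A=-[u]+O(\ep+\kappa|\ln\la|).
\]
This proves the first formula in Theorem \ref{thm:factor}(a).

\subsection{Higher accuracy in the conducting regime}\label{sec:iter}

Let $m=0$ and $V_j^{[-1]}=0$. For $i\ge0$, let $V_j^{[i]}$ solve \eqref{sys} with $Y_j$ replaced by $V_j^{[i]}(d_j)+\si_jS_jV_j^{[i-1]}$. Then $V_2^{[i]}$ is the image series $\sum_n\tau^nU_{nt_0}F$, with $F$ formed from these functions, and similarly for $V_1^{[i]}$. The only unknowns in these series are the two numbers $V_j^{[i]}(d_j)$. They solve a $2\times2$ system with the matrix of \eqref{two}, which is invertible because $\Sigma_{t_j/t_0}[1]>\Sigma_1[1]$. We define
\[
A^{[i]}=(V_2^{[i]})'(a)/f_0'(a).
\]

Let $Z_j^{[i]}=V_j-V_j^{[i]}$. A hat over a power series in $\zeta_j$ means that its coefficients are replaced by their absolute values. On the intervals $I_j=[d_j-r_j,d_j]$ put
\[
\mathfrak m_i=\max_j\sup_{I_j}\hat Z_j^{[i]}\,\vt/L .
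\]
Since $T_{ln}\ge0$ and $z_{t_1}\in I_1$ for $z\ge0$, we have on $I_2$
\[
\hat Z_2^{[i]}\le\tau_1U_{t_1}\big(\hat Z_1^{[i]}+\si_1S_1\hat Z_1^{[i-1]}\big),
\]
and symmetrically on $I_1$. Moreover,
\[
S_j\hat Z_j^{[i-1]}\le C\int_{I_j}\hat Z_j^{[i-1]}dz\le C\mathfrak m_{i-1}\ln^2\la,\qquad
\sum_n\frac{\tau^n}{D_{nt_0}}\le C\sum_n\frac{e^{-n\la/C}}{1+nz}\le\frac{CL}\vt .
\]
Iterating the inequality for $\hat Z^{[i]}_j$ gives $\mathfrak m_i\le C\kappa\ln^2\la\ \mathfrak m_{i-1}$. The same argument with the source $\hat h_j$ gives $\mathfrak m_{-1}\le C$. Hence $\mathfrak m_i\le C(C\kappa\ln^2\la)^{i+1}$.

Now $Z_2^{[i]}$ satisfies \eqref{F} with $h_j=0$ and with $Y_j$ replaced by $Z_j^{[i]}(d_j)+\si_jS_jZ_j^{[i-1]}$. We differentiate this equation at the fixed point $z=a$, and use $|(S_jZ)'(a)|\le C\hat Z(a)$. This gives
\[
(1-\tau e^{-3s})\,|(Z_2^{[i]})'(a)|\le C\la^{-1}\big(\mathfrak m_i+\kappa\,\mathfrak m_{i-1}\big).
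\]
Since $1-\tau e^{-3s}\asymp\la$ and $|f_0'(a)|\asymp\la^{-2}$, it follows that
\[
|A-A^{[i]}|\le C(C\kappa\ln^2\la)^{i+1}.
\]
For $i=2$ this is $O(\la^2)$. The proof of Theorem \ref{thm:factor}(a) is complete.

\subsection{The insulating regime}

Let $m=1$ and $\mu=\sqrt2$. A superscript $0$ refers to touching insulators, that is, to $\ep=k_1=k_2=0$. In that case $d_j=r_j$, $t_j=1/r_j$ and
\[
U_t^0g(z)=(1+tz)^{-3}g\Big(\frac z{1+tz}\Big).
\]
The proof of Lemma \ref{lem:apriori} shows that the Neumann series for \eqref{coef} still converges absolutely, with bounded sum $v^{j,0}$. This defines $V_j^0$ and $Y_j^0$. Put $Z_j=V_j-V_j^0$.

\medskip\noindent\emph{Step 1: a first bound for $Z_j$.}
We have $0\le T^0_{ln}-T_{ln}\le C(\ep(n+l))^{3/4}T^0_{ln}$. Hence $v-v^0$ is a bounded solution of the touching system whose data are at most $C(\kappa+(\ep l)^{3/4})$. For real $z\in(0,r_j]$, the generating function of this bound in powers of $1-z/r_j$ is at most $C(\kappa z^{-1}+\ep^{3/4}z^{-7/4})$.

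The entries $T^0_{ln}$ are nonnegative, and $U_t^0z^{-1-\gamma}=z^{-1-\gamma}(1+tz)^{\gamma-2}$. We iterate the system, using $\gamma=0$ and $\gamma=3/4$. The remainder of the iteration tends to zero, since a bounded sequence has a generating function $O(1/z)$. We obtain
\[
\sum_n|v_n^j-v_n^{j,0}|\,(1-z/r_j)^{n-1}\le C\big(\kappa z^{-2}+\ep^{3/4}z^{-11/4}\big).
\]
As $d_j=r_j+O(\ep)$, it follows that $Y_j(\eta)-Y_j^0(\eta)=O(\la)$. It also follows that
\[
|Z_j|\le C\big(\la|z|^{-2}+\la^{3/2}|z|^{-11/4}\big)
\]
in the sector $\{|\arg z|\le\pi/4,\ \la/4\le|z|\le\eta\}$.

Letting $\la\to0$ along a subsequence in Proposition \ref{prop:ins}, we find a number $B^0$ such that $V_j^0=B^0z^{\mu-2}+O(1)$ for $|\arg z|\le\pi/4$ and $0<|z|\le\eta$. Thus
\[
B^0=\lim_{z\to0^+}z^{2-\sqrt2}\,V_2^0(z)
\]
depends only on $r_1,r_2$ and, linearly, on $H$. We define $\Bb_H$ by $\Bb_H\cdot x'=2\Re(B^0(x_1+ix_2))$.

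We now also know that $|Z_j|\le C|z|^{\mu-2}$. We use this bound for $|z|\le\la^{2/3}$, and the previous one for $|z|\ge\la^{2/3}$. Since $\frac23(\mu-\frac12)>\frac35$, we obtain in the sector
\begin{equation}\label{Zb}
|Z_j|\le C\la^{3/5}|z|^{-3/2}.
\end{equation}

\medskip\noindent\emph{Step 2: the rate of convergence.}
We work on the interval $[\la,\eta/2]$. By Cauchy's estimates, bounds which hold in the sector may be differentiated there, each derivative costing a factor $1/z$. Put $\omega=\la^{3/5}z^{-1/2}+\la z^{-1}$.

Subtracting the two versions of \eqref{Y} and using \eqref{Zb} gives
\[
Y_j-Y_j^0=O(\omega),\qquad (Y_j-Y_j^0)'=-Z_j/r_j+O(\omega).
\]
Subtracting the two versions of \eqref{sys} gives $Z_1=Z_2+O(\omega)$. Consequently
\[
(F-F^0)'=Z_2/\rt+O(\omega).
\]
We have $D_{t_0}=1+z/\rt+O(\ep)$, $z_{t_0}=z/(1+z/\rt)+a^2/\rt+O(\ep z)$ and $\tau=1-b/\rt+O(\la^2)$. Taylor's formula therefore gives
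\begin{align*}
Z_2-U^0_{1/\rt}Z_2&=\rt^{-1}(z^2Z_2'+3zZ_2)+O(z\omega),\\
U^0_{1/\rt}V_2-\tau U_{t_0}V_2&=\rt^{-1}(bV_2-a^2V_2')+O(z\omega),
\end{align*}
where the error terms have derivative $O(\omega)$. By \eqref{F}, the sum of the left-hand sides is $F-F^0$. With $\mathcal Dg=z^2g''+5zg'+2g$, we obtain
\[
\mathcal DZ_2+(bV_2-a^2V_2')'=O(\omega).
\]

By Lemma \ref{lem:f}, $\mathcal Df_1+(bf_1-a^2f_1')'=0$. Also $\mathcal Dz^{\mu-2}=0$. The functions $E=V_2-Bf_1$ and $Q=Z_2-Bf_1+B^0z^{\mu-2}$ are bounded in the sector. Hence
\[
\mathcal DQ=-(bE-a^2E')'+O(\omega)=O(\omega).
\]
Consider $\mathsf W=z^{2-\mu}(zQ'+(2+\mu)Q)$, which satisfies $\mathsf W'=z^{1-\mu}\mathcal DQ$. We have $\mathsf W(\la)=O(\la^{2-\mu})$. Since $2-\mu<3/5$ and $\mu<3/2$, we also have $\int_\la^{\eta/2}z^{1-\mu}\omega\,dz=O(\la^{2-\mu})$. By \eqref{Zb} and Lemma \ref{lem:f},
\[
\mathsf W(\eta/2)=2\mu(B^0-B)+O(\la^{3/5}).
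\]
Therefore $B=B^0+O(\la^{2-\sqrt2})$.

\medskip\noindent\emph{Step 3: nonvanishing.}
Let $H=x_1$, so that $h_j=1/2$. All terms of the Neumann series are nonnegative. Thus $v_n^{j,0}\ge0$, $V_j^0\ge1/2$ on $(0,r_j]$, and $B^0\ge0$.

Suppose that $B^0=0$, and drop the superscript $0$. Then $V_j$ is bounded near $0$, so $V_j(0)=\sum_nv_n^j<\infty$. By dominated convergence, $zV_j'(z)\to0$ as $z\to0^+$. Moreover $Y_j(0)\le V_j(0)/2$, and $r_jY_j'(0)=2Y_j(0)-V_j(0)$ by \eqref{Y}. Expanding \eqref{sys} at $z=0$ gives
\[
V_2(z)=\frac12+V_1(z)-Y_1(0)-\frac z{r_1}\big(2V_1(0)-Y_1(0)\big)+o(z),
\]
and the same identity holds with the indices exchanged. Adding the two identities, we find
\[
0=1-Y_1(0)-Y_2(0)-z\sum_{j=1}^2\frac{2V_j(0)-Y_j(0)}{r_j}+o(z).
\]
This is impossible, because the sum over $j$ is positive. Hence $B^0>0$, and Theorem \ref{thm:factor}(b) is proved.\qed

\section{Examples}

\noindent\textbf{Example 1: perfect conductors.}
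If $k_1=k_2=\infty$, then $b=\mu_0=0$ and $N_0=1$. The function $K_2\mathcal V$ is the potential of the line density $(c^2-a^2)^{-1/2}$ on the segment $[\Bp_2,\Bc_2]$, and similarly for $B_1$. Moreover, $(4\pi\rt\Lcal)^{-1}$ equals the constant $\mu_\ep$ of \cite{LY} up to $O(\ep)$. Theorem \ref{thm:main} thus gives the line-charge form of the formula of Lim and Yu, with the same constants. The two densities differ only on segments at a fixed distance from the exterior domain, and these contribute a bounded gradient.

\medskip\noindent\textbf{Example 2: equal conducting spheres.}
Let $r_1=r_2=r$, $k_1=k_2=k$ and $H=x_3$, so that $C_H=2\pi^3r^2/3$. As $\ep\to0$ and $k\to\infty$, \eqref{origin} gives
\[
\p_3u(\mathbf 0)\sim\frac{\pi^2r^2}{3|\ln\la|}\int_a^\infty\Big(\frac{c-a}{c+a}\Big)^{\frac b{2a}}\frac{dc}{c^2\sqrt{c^2-a^2}},\qquad a\sim\sqrt{r\ep},\quad b\sim\frac{2r}k .
\]
If $k^2\ep\to\infty$, this is asymptotic to $2\pi^2r/(3\ep|\ln\ep|)$, as for perfect conductors. If $k^2\ep\to0$, the field saturates at
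\[
\p_3u(\mathbf 0)\sim\frac{\pi^2k^2}{12\ln k},
\]
which is independent of both the distance and the radius.

\section{Conclusion}

We have identified the unbounded part of the electric field near two almost touching spheres for every pair of conductivities, with a remainder bounded uniformly in all parameters. A single length $\la$ replaces $\sqrt\ep$, and one hypergeometric equation produces the singular functions of both regimes.

The closed formula for $A$ is accurate only up to $O(\ep+\kappa|\ln\la|)$. For finite conductivities, a bounded remainder is guaranteed in general only with the iterated value $A^{[2]}$. The vector $\Bb_H$ is characterized by the touching problem, but we have no closed form for it. The method uses the reflections in the two spheres, and we have not treated other shapes or higher dimensions.

\end{document}
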